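\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\def\eq#1{eq.~(\ref{#1})}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{{\cal O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The low-momentum ghost dressing function\\ and the critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse the Landau-gauge ghost Dyson-Schwinger equation with a constant
ghost-gluon vertex and a given gluon propagator that is finite at zero momentum.
We obtain the exact $\cO(q^2)$ term of the decoupling solutions, of which the known
expression is the weak-coupling limit, and a low-momentum formula whose error is
uniform in the coupling. For a massive gluon propagator we then prove that, as the
zero-momentum dressing function $F(0)$ grows, the coupling behaves as
$g^2/g_c^2-1\simeq b\,F(0)^{-2}\cos(2\omega\ln F(0)+\varphi)$, with
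$2\omega=(\sqrt{31}-5)^{1/2}$. The critical coupling $g_c$ of the scaling solution is
therefore not an upper bound for the decoupling solutions. They exist above $g_c$,
and infinitely many of them exist at $g_c$.
\end{abstract}

\section{Introduction}

The Dyson-Schwinger equation (DSE) for the Landau-gauge ghost propagator has two kinds
of solutions~\cite{num,ana,FMP}. For the \emph{decoupling} ones the dressing function
$F(q^2)$ is finite at $q=0$, and for the \emph{scaling} one it diverges. Boucaud
\emph{et al.}~\cite{num} solved the equation numerically with a constant ghost-gluon
form factor $H_1$ and a fixed gluon propagator. They found decoupling solutions below a
critical coupling $g_c$ and the scaling solution at $g_c$. For a gluon propagator
proportional to $1/(q^2+M^2)$, ref.~\cite{source} then derived
\begin{equation}\label{old}
F(q^2)\simeq F(0)\left(1+\frac{N_CH_1}{16\pi}\,\overline\alpha_T(0)\,\frac{q^2}{M^2}
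\left[\ln\frac{q^2}{M^2}-\frac{11}{6}\right]\right),
\end{equation}
where $\overline\alpha_T(0)$ is the zero-momentum Taylor effective charge. That
derivation replaces $F$ by $F(0)$ inside the loop, and the range of validity of the
result shrinks to nothing as $F(0)\to\infty$.

Later work describes the scaling solution as the end-point of the decoupling family. In
refs.~\cite{RQ,RQ2}, reviewed in ref.~\cite{review}, solutions of a coupled ghost-gluon
system were fitted by $F(0)\sim(g_c^2-g^2)^{-\kappa}$. The family and its limit have
also been studied with renormalization-group flows~\cite{RSTW} and in larger numerical
truncations~\cite{EPS}. To our knowledge, the way in which the limit is reached has not
been derived from the ghost equation, even for a fixed gluon propagator.

In this note we derive it, in the truncation of refs.~\cite{num,source} and with no
further approximation. The results are the following.
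\begin{itemize}
\item For a wide class of infrared-finite gluon propagators, the number $11/6$ in
\eq{old} is replaced by the exact, coupling-dependent constant of \eq{cdef}.
\item For the same class, a single function of one variable describes all the decoupling
solutions at low momentum. The error, given in \eq{uniform}, is uniform in $F(0)$.
\item For the massive propagator, also when its tail is modified beyond a large scale
$q_0$, the coupling oscillates around $g_c$ according to \eq{main}. There are decoupling
solutions above $g_c$, and infinitely many at $g_c$.
\end{itemize}

The oscillation comes from a pair of complex infrared exponents. Atkinson and
Bloch~\cite{AB} met such a pair in an angular approximation to the coupled equations,
and discarded it because it cannot occur in the scaling solution itself. The mechanism
is that of Joseph and Lundgren~\cite{JL} for semilinear elliptic equations, which is
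also known for fourth-order ones~\cite{FGK,GW,DFG}. The ghost equation is nonlocal, so
those results do not apply to it. The estimates that we need are proved in five
appendices.

\section{The ghost Dyson-Schwinger equation at any coupling}\label{sec:dse}

We start from the renormalized equation subtracted at zero momentum~\cite{num},
\begin{multline}\label{dse}
\frac1{F_R(k^2)}=\frac1{F_R(0)}+N_Cg_R^2H_1\int\frac{d^4q}{(2\pi)^4}\,F_R(q^2)
\left(1-\frac{(k\cdot q)^2}{k^2q^2}\right)\\
\times\left[\frac{\Delta_R(q^2)}{q^2}-\frac{\Delta_R((q-k)^2)}{(q-k)^2}\right],
\end{multline}
with the MOM conditions $F_R(\mu^2)=\mu^2\Delta_R(\mu^2)=1$. The gluon propagator
$\Delta_R$ is held fixed and $g_R$ is a free parameter. Given a mass scale $M$, put
$x=k^2/M^2$, $y=q^2/M^2$ and
\[
\Delta_R(k^2)=\Delta_R(0)D(x),\quad \phi(x)=\frac{D(x)}x,\quad
\lambda=\frac{3N_CH_1}{64\pi^2}\,g_R^2M^2\Delta_R(0),\quad
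u(x)=\frac1{\sqrt\lambda\,F_R(k^2)} .
\]
Writing $K[f](x)=\int_0^\infty K(x,y)f(y)\,dy$, \eq{dse} becomes
\begin{equation}\label{ueq}
u=\eps+K[1/u],\qquad
\frac1{\eps^2}=\lambda F_R^2(0)=\frac{3N_CH_1}{16\pi}\,\overline\alpha_T(0),
\end{equation}
where
\begin{equation}\label{Kdef}
K(x,y)=y\,[\phi(y)-S(x,y)],\qquad
S(x,y)=\frac8{3\pi}\int_0^\pi d\vartheta\,\sin^4\vartheta\;
\phi(x+y-2\sqrt{xy}\cos\vartheta).
\end{equation}
Decoupling solutions have $\eps>0$ and scaling solutions have $\eps=0$. From a solution
$u_\eps$ one recovers the coupling and the dressing function by
\begin{equation}\label{mom}
\lambda=u_\eps(x_\mu)^{-2},\qquad F_R(k^2)=u_\eps(x_\mu)/u_\eps(x),\qquad
x_\mu=\mu^2/M^2 .
\end{equation}

Let $\theta=x\,d/dx$ and $\eta=-\theta\phi/\phi$. We call the gluon propagator
\emph{admissible} if $D$ is positive and of class $C^4$ on $(0,\infty)$, $D(0^+)=1$ and,
for some constant $L$,
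\begin{equation}\label{adm}
\eta\ge\frac1L,\qquad |\theta^j(\eta-1)|\le L\min(x^{3/4},1)\quad(0\le j\le3),\qquad
|\eta-2|\le\frac L{\ln(2+x)} .
\end{equation}
This covers the massive model $D=1/(1+x)$, and allows for infrared terms $x\ln x$ and
for an ultraviolet anomalous dimension. The function
\begin{equation}\label{rho}
\rho=(1-\theta^2)D,\qquad\text{equal to}\quad \frac{1+3x}{(1+x)^3}\quad
\text{in the massive model},
\end{equation}
will appear repeatedly. By a solution we mean a positive non-decreasing $u$ for which
the integral in \eq{ueq} converges absolutely. The letter $C$ denotes positive constants
that do not depend on $\eps$ or on the momenta.

Appendix~\ref{app:K} shows that a solution exists for every $\eps\ge0$, and that all
solutions obey
\begin{equation}\label{bounds}
\eps\le u\le\eps+C\sqrt E,\qquad u\ge C^{-1}\sqrt{\eps^2+E},\qquad
E(x)=\int_0^xD(y)\,dy .
\end{equation}
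If $\rho\ge0$, monotonicity is automatic and the solution is unique for each $\eps$
(appendix~\ref{app:pos}).

The same statements hold for $D\equiv1$, which governs the infrared. In that case
$S=1/x-y/(3x^2)$ for $y<x$, and the kernel is
\begin{equation}\label{K0}
K_0(x,y)=\frac x{3y}\left[1-\Big(1-\frac yx\Big)_+^3\right],\qquad t_+=\max(t,0).
\end{equation}
For a general $D$ we define $K_1$ by
\begin{equation}\label{split}
K(x,y)=\frac x{3y}\left[\rho(y)-\Big(1-\frac yx\Big)_+^3\right]+K_1(x,y).
\end{equation}
Let $\eps>0$. Insert \eq{split} in \eq{ueq}, cut the integrals at $y=\tau$, and let
$\tau\to0$ using $\int_\tau^x(1-y/x)^3dy/y=\ln(x/\tau)-11/6+o(1)$. The result is the
exact relation
\begin{equation}\label{volt}
\frac{u(x)-\eps}x=\frac{c-\ln x}{3\eps}
+\frac13\int_0^x\frac{dy}y\Big(1-\frac yx\Big)^3\Big(\frac1\eps-\frac1{u(y)}\Big)
+\gamma(x),
\end{equation}
where $\gamma=K_1[1/u]/x$ and
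\begin{equation}\label{cdef}
c=\frac{11}6+\int_0^\infty\frac{dy}y
\left[\rho(y)\,\frac{F_R(M^2y)}{F_R(0)}-{\bf 1}_{y<1}\right].
\end{equation}
By eqs.~(\ref{bounds}) and (\ref{Kb}), $|\gamma|\le Cx^{3/4}/\sqrt{\eps^2+x}$ for
$x\le1$. Since $u-\eps=\cO(\sqrt x)$, \eq{volt} gives $u-\eps=\cO(x\ln x)$, so the
integral in it is also $\cO(x\ln x)$. Thus, at fixed $\eps$,
\begin{equation}\label{new}
F_R(k^2)=F_R(0)\left(1+\frac{N_CH_1}{16\pi}\,\overline\alpha_T(0)\,x\,[\ln x-c]
+\cO(x^{7/4})\right).
\end{equation}

In the massive model $\int_0^\infty(\rho-{\bf 1}_{y<1})\,dy/y=0$, so that
$11/6-c=\int_0^\infty\rho\,(1-\eps/u)\,dy/y$. The kernel is then non-negative, and
$0<\eps^2(1-\eps/u)\le K[1]$, with equality in the limit $\eps\to\infty$. Here $K[1]$ is
the one-loop self-energy~\cite{TW},
\[
3K[1](y)=\frac{(1+y)^3}{y^2}\ln(1+y)-y\ln y-\frac1y-\frac52 ,
\]
and an elementary integration gives $\int_0^\infty\rho\,K[1]\,dy/y=5/4$. Hence
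\begin{equation}\label{cbound}
\frac{11}6-\frac5{4\eps^2}\le c<\frac{11}6,\qquad
c=\frac{11}6-\frac5{4\eps^2}+o(\eps^{-2})\quad(\eps\to\infty).
\end{equation}
The constant in \eq{old} is therefore exact only in the limit of vanishing coupling.

To reach large $F_R(0)$ we resum the expansion. Let $U_\eps$ be the unique solution for
$D\equiv1$, and let $U=U_1$. Scale invariance gives $U_\eps(x)=\eps\,U(x/\eps^2)$. From
\eq{K0},
\begin{equation}\label{green}
\big(x^2K_0[f]\big)''''=-\frac{2f}x,\qquad
K_0[y^{s-1}]=-\frac{2x^s}{p(s)}\quad(0<\re s<1),
\end{equation}
where $p(s)=(s-1)s(s+1)(s+2)$. It follows that
\begin{equation}\label{ode}
(x^2U)''''=-\frac2{xU},\qquad U_0(x)=a\sqrt x,\qquad a^2=\frac{32}{15}.
\end{equation}
Appendix~\ref{app:psi} proves that there are $\delta\in(0,1/4]$ and $C$, depending only
on $L$, such that
\begin{equation}\label{match}
|u_\eps(x)-U_\eps(x)|\le C\,x\,(x+\eps^2)^\delta\qquad(x\le1,\ \eps>0).
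\end{equation}
With $R=\overline\alpha_T(0)/M^2$, this gives
\begin{equation}\label{uniform}
F_R(k^2)=\frac{F_R(0)}{U\big(3N_CH_1R\,k^2/16\pi\big)}
\left[1+\cO\big(x^{1/2+\delta}\big)\right]\qquad
\text{uniformly in }0<\overline\alpha_T(0)<\infty .
\end{equation}
The function $U$ is the same for all admissible gluon propagators. The same appendix
gives the strong-coupling counterpart of \eq{cbound},
\begin{equation}\label{cstrong}
c=c_*+\ln\eps^2+\cO(\eps^{1+2\delta}),\qquad
c_*=\frac{11}6+\int_0^\infty\frac{dy}y\left[\frac1{U(y)}-{\bf 1}_{y<1}\right].
\end{equation}
In this limit the gluon mass drops out of the logarithm in \eq{new}.

\section{The approach to the scaling solution}\label{sec:crit}

We first find the behaviour of $U$ at large argument. By the compactness property of
appendix~\ref{app:K}, $U_\eps(1)\to U_0(1)$ as $\eps\to0$, so $U/U_0\to1$ at infinity.
The difference $V=U-U_0$ satisfies
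\begin{equation}\label{Veq}
p(\theta)V=x^2(x^2V)''''=\frac{2x}{UU_0}\,V,\qquad \frac{2x}{UU_0}\to\frac{15}{16}.
\end{equation}
The roots of $p(s)=15/16$ are $s_\pm$, $s_0$ and $\bar s_0$, where
\begin{equation}\label{roots}
s_\pm=-\frac12\pm\frac12\sqrt{5+\sqrt{31}},\qquad s_0=-\frac12+i\omega,\qquad
\omega=\frac12\sqrt{\sqrt{31}-5}\simeq0.377 .
\end{equation}
Note that $s_+>1$ and $s_-<-2$.

We use two classical theorems on linear differential systems whose matrix has a limit as
$t=\ln x\to\infty$~\cite{ODE}. By Perron's theorem, each non-zero solution has an
exponential growth rate equal to the real part of an eigenvalue of the limit. By
Levinson's theorem, if the eigenvalues are distinct and the perturbation is integrable,
there is a basis of solutions asymptotic to the exponential solutions of the limiting
system.

Since $|\theta^jK_0|\le CK_0$ for $j\le3$, the vector $(V,\theta V,\theta^2V,\theta^3V)$
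is $\cO(\sqrt x)$. Its growth rate is thus below $s_+$, hence at most $-1/2$. The
perturbation in \eq{Veq} is then integrable in $t$, and Levinson's theorem gives
\begin{equation}\label{Uinf}
U(x)=a\sqrt x+\re\big(A\,x^{s_0}\big)+o(x^{-1/2}).
\end{equation}

The constant $A$ is not zero. Otherwise, as $V\not\equiv0$, a multiple $w$ of $x^2V$
would be asymptotic to $x^{s_-+2}$ together with three derivatives. Then
$(-1)^jw^{(j)}>0$ at large $x$ for $0\le j\le3$. By \eq{Veq}, $w''''$ has the sign of
$w$, so these four inequalities persist down to $x=0$. But a positive decreasing $w$
cannot tend to zero at the origin, as $x^2V$ does.

We must now carry this oscillation from $x\sim\eps^2$ up to the renormalization point.
Let $\|v\|=\sup_{x>0}|v(x)|/x^\delta$, and consider the non-degeneracy condition
\begin{quote}
(N) the scaling solution $u_0$ is unique, and $v+K[v/u_0^2]=0$ has no solution with
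$0<\|v\|<\infty$.
\end{quote}
Appendix~\ref{app:lin} proves (N) in two cases:
\begin{itemize}
\item[(i)] $D$ is admissible and $\rho\ge0$, as in the massive model;
\item[(ii)] $D$ is admissible with a given $L$ and coincides, for $k^2\le q_0^2$, with a
given propagator of type (i), where $q_0/M$ is large enough.
\end{itemize}
Case (ii) is the setting of ref.~\cite{source}. It includes the one-loop Yang-Mills
tail, obtained by adding $13/(22\ln x)$ to $\eta$ through a smooth step between $q_0^2$
and $2q_0^2$.

Assume (N). The same appendix shows that, for small $\eps$, the solution $u_\eps$ is
unique, depends continuously on $\eps$ and tends to $u_0$, and that
\begin{equation}\label{stab}
\|v\|\le C\,\big\|v+K[v/(u_\eps u_0)]\big\|\qquad\text{whenever }\|v\|<\infty .
\end{equation}
In particular \eq{match} also holds at $\eps=0$. Put $V_\eps=U_\eps-U_0$ and
$r_\eps=u_\eps-u_0-V_\eps$. By \eq{bounds}, $r_\eps$ is $\cO(\sqrt x)$ at the origin and
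grows at most as a power of $\ln x$, so its norm is finite. Combining the equations for
$u_\eps$, $u_0$, $U_\eps$ and $U_0$ gives exactly
\begin{equation}\label{req}
r_\eps+K\Big[\frac{r_\eps}{u_\eps u_0}\Big]=J_\eps[V_\eps],\qquad
J_\eps(x,y)=\frac{K_0(x,y)}{U_\eps(y)U_0(y)}-\frac{K(x,y)}{u_\eps(y)u_0(y)} .
\end{equation}
From eqs.~(\ref{match}), (\ref{Kb}) and (\ref{dom}), and from \eq{Uinf}, we have
respectively
\begin{equation}\label{Jb}
|J_\eps(x,y)|\le C\,K_0(x,y)\,\frac{\min(y^{1/2+\delta},1)}y,\qquad
|V_\eps(y)|\le C\,\eps^2y^{-1/2}.
\end{equation}
Hence $|J_\eps[V_\eps]|\le C\eps^2K_0[y^{\delta-1}]\le C\eps^2x^\delta$, and \eq{stab}
gives $\|r_\eps\|\le C\eps^2$.

Now let $\eps\to0$ along a sequence on which $A\eps^{-2i\omega}\to\zeta$. By \eq{Uinf},
$V_\eps(y)/\eps^2\to\re(\zeta y^{s_0})$. A subsequence of $r_\eps/(\eps^2x^\delta)$
converges weak-$*$ in $L^\infty$. The kernel on the left of \eq{req}, multiplied by
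$y^\delta$, converges in $L^1(dy)$, and \eq{Jb} dominates the right-hand side. So
$r_\eps/\eps^2$ converges pointwise to a finite-norm solution of
$r+K[r/u_0^2]=\re(\zeta J_0[y^{s_0}])$. This solution is unique by (N), and every
$\zeta$ with $|\zeta|=|A|$ occurs. By linearity the limit is $\re(\zeta r_*)$, where
\begin{equation}\label{rstar}
r_*+K[r_*/u_0^2]=J_0[y^{s_0}],\qquad\|r_*\|<\infty .
\end{equation}
We have proved that, at every $x>0$,
\begin{equation}\label{outer}
u_\eps(x)=u_0(x)+\eps^2\re\big(A\,\eps^{-2i\omega}\,\Psi(x)\big)+o(\eps^2),\qquad
\Psi(x)=x^{s_0}+r_*(x).
\end{equation}

Finally, \eq{mom} gives $g_R/g_c=u_0(x_\mu)/u_\eps(x_\mu)$ and
$\eps=u_\eps(x_\mu)/F_R(0)$. Therefore, as $F_R(0)\to\infty$,
\begin{equation}\label{main}
\frac{g_R^2}{g_c^2}=1+\frac{b}{F_R^2(0)}\,
\cos\!\Big(\sqrt{\sqrt{31}-5}\;\ln F_R(0)+\varphi\Big)+o\big(F_R^{-2}(0)\big),
\end{equation}
with $b\,e^{i\varphi}=-2A\,\Psi(x_\mu)\,u_0(x_\mu)^{1-2i\omega}$.
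Appendix~\ref{app:amp} proves that $b\ne0$ for all sufficiently large and all
sufficiently small $\mu$. In the massive model, $b\ne0$ for all but at most finitely
many $\mu$.

For such $\mu$, the continuous function $g_R-g_c$ changes sign infinitely often as
$\eps\to0$. The intermediate value theorem gives three consequences.
\begin{itemize}
\item Decoupling solutions exist for a whole interval of couplings above $g_c$.
\item At $g_R=g_c$ there is, besides the scaling solution, an infinite sequence of
decoupling solutions. The ratio of their successive values of $F_R(0)$ tends to
$e^{\pi/2\omega}\simeq64.7$.
\item For every integer $n$, each coupling close enough to $g_c$, on either side, has at
least $n$ decoupling solutions.
\end{itemize}

\section{Comparison with earlier fits and numerical solutions}

Two known results provide checks. The coefficient of $x\ln x$ in \eq{new} is that of
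refs.~\cite{num,source}. The value $a^2=32/15$ is equivalent to
$N_CH_1g_c^2\,\Delta_R(0)\,k^2F_R^2(k^2)\to10\pi^2$, the relation found in
ref.~\cite{num} for the scaling solution.

Ref.~\cite{source} fitted \eq{old} to lattice data at fixed $R$ and obtained
$\overline\alpha_T(0)\simeq2.5$, with $N_C=3$ and $H_1=1$. According to \eq{new}, the
mass in the logarithm of \eq{old} is really $Me^{(c-11/6)/2}$. In a massive model with
this effective charge, $\eps^{-2}\simeq0.45$ and \eq{cbound} gives $1.27<c<11/6$. That
mass is then smaller than $M$, by at most $25\%$. Unlike the $\cO(M^2/q_0^2)$
uncertainty discussed in ref.~\cite{source}, this shift remains at $q_0=\infty$.

The numerical study of ref.~\cite{num} reported no solution above $g_c$. Equation
(\ref{main}) shows that an oscillation is hard to detect: each half-period multiplies
$F_R(0)$ by about $65$ and divides $|g_R^2-g_c^2|$ by about $4200$. In cases (i) and
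(ii), it also excludes any asymptotic law $F_R(0)\sim(g_c^2-g_R^2)^{-\kappa}$ when
$b\neq0$. The fit of refs.~\cite{RQ,RQ2} concerns a coupled system, in which the gluon
propagator changes with the coupling, and our results do not cover that system.

\section{Conclusions}

With a constant vertex and a given infrared-finite gluon propagator, the ghost DSE can be
controlled at every coupling. Equation~(\ref{new}) corrects the known low-momentum
formula at order $q^2$, and \eq{uniform} extends it uniformly up to the scaling limit.
For a massive gluon, the decoupling solutions reach that limit through damped
log-periodic oscillations, whose frequency and decay do not depend on the mass or on the
ultraviolet tail. Near $g_c$ the solutions are labelled uniquely by
$\overline\alpha_T(0)$, but not by the coupling at the renormalization point.

Equations~(\ref{new}) and (\ref{uniform}) hold for every admissible gluon propagator.
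Outside cases (i) and (ii), for instance for a general fit to lattice data, \eq{main}
requires condition (N), which has to be checked separately. We have not computed the
numerical values of $c_*$, $b$ and $\varphi$.

\appendix

\section{The kernel $K$}\label{app:K}

Integrating \eq{adm} shows that $\phi$ is decreasing and that, for $j\le4$ and $z\le x$,
\begin{equation}\label{Dp}
\begin{gathered}
|\theta^j\phi|\le C\phi,\qquad |\theta^j(D-1)|\le Cx^{3/4},\qquad D(x)\le CD(z),\\
(x/z)^{1/L}\le\phi(z)/\phi(x)\le C(x/z)^{9/4}.
\end{gathered}
\end{equation}
In particular $xD(x)\le CE(x)$ and $E(x)\le CE(z)\,x/z$. These properties also hold, with
the same constants, for $D(\ell x)$ with $0<\ell\le1$ and for $D\equiv1$. The last
condition in \eq{adm} implies further that $E$ grows at most as a power of $\ln x$, and
that
\begin{equation}\label{Duv}
\phi(x)\le C(z/x)^{7/4}\phi(z)\quad(1\le z\le x),\qquad
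xD(x)\le\frac{CE(x)}{\ln(2+x)} .
\end{equation}
The second bound holds because $yD(y)\ge2^{-L}xD(x)$ for $\sqrt x\le y\le x$.

Since $(k-q)^2\ge\max(k^2,q^2)\sin^2\vartheta$ and $(\sin\vartheta)^{-1/2}$ is
integrable, \eq{Dp} gives
\begin{equation}\label{Sb}
0<S(x,y)=S(y,x)\le C\phi(\max(x,y)).
\end{equation}
The weight $\sin^4\vartheta$ makes $S$ the mean of $\phi(|\cdot|^2)$ over a sphere in
$\mathbb R^6$ of radius $\sqrt x$, centred at distance $\sqrt y$ from the origin. In six
dimensions $\nabla^2\phi=4(y\phi''+3\phi')=-4\rho/y^2$. For $y\ge4x$, Taylor's formula
therefore gives $K=x\rho(y)/(3y)+\cO(D(y)x^2/y^2)$. We use this for $y\ge4x$ and \eq{Sb}
for $y\le4x$. We then repeat both estimates with $\phi(z)$ replaced by $(D(z)-1)/z$,
whose $\theta$-derivatives are $\cO(z^{-1/4})$. As $K_0$ is comparable to $\min(1,x/y)$,
we obtain
\begin{equation}\label{Kb}
|K|\le CD(y)K_0,\qquad|K-K_0|\le Cy^{3/4}K_0,\qquad
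|K_1|\le Cy^{3/4}\min\Big(\frac xy,\frac{x^2}{y^2}\Big).
\end{equation}
Moreover $S\le\phi(x/4)$ for $y\le x/4$, so there is a constant $\sigma>0$ with
\begin{equation}\label{Klow}
K(x,y)\ge D(y)/2\qquad(y\le\sigma x).
\end{equation}

If $f(y)/y$ decreases to zero, then $K[f]$ is non-negative and non-decreasing. Indeed,
$f(y)/y$ is a positive superposition of indicator functions of balls in $\mathbb R^6$.
The convolution of such a function with the radially decreasing $\phi$ is radially
non-increasing, and $K$ takes its value at the origin minus its value at radius
$\sqrt x$.

Let now $f$ be positive and non-increasing, and let $Z=\sigma x$. Write $f=f_1+f_2$ with
$f_2(y)=\min(f(y),yf(Z)/Z)$. Then $K[f_2]\ge0$. The function $f_1\ge0$ vanishes beyond
$Z$ and is at least $f(x)/2$ on $(0,Z/2)$. By \eq{Klow},
\[
K[f](x)\ge\tfrac14f(x)E(\sigma x/2)\ge C^{-1}f(x)E(x).
\]
Thus any positive non-decreasing $u$ with $u\ge\eps+K[1/u]$ satisfies $u\ge\eps$ and
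$u\ge c_0\Theta$, where $\Theta=\sqrt{\eps^2+E}$ and $c_0>0$ is a constant. In the other
direction, an integration by parts gives
\[
\int_0^\infty\frac{|K|}{\sqrt E}\,dy\le C\int_0^\infty\min\Big(1,\frac xy\Big)\,d\sqrt E
=Cx\int_x^\infty\frac{\sqrt{E(y)}}{y^2}\,dy\le C\sqrt{E(x)} .
\]
This proves \eq{bounds}.

For existence, consider the non-decreasing functions with
$c_0\Theta/2\le u\le C_1\Theta$. They form a convex compact subset of $L^1_{\rm loc}$.
For $C_1$ large, the map $u\mapsto\max(\eps+K[1/u],c_0\Theta/2)$ sends this set
continuously into itself, so it has a fixed point by the Schauder-Tychonoff theorem. The
fixed point obeys $u\ge\eps+K[1/u]$, hence $u\ge c_0\Theta$, and it therefore solves
\eq{ueq}.

For any two solutions $u,\tilde u$, eqs.~(\ref{bounds}) and (\ref{Kb}) give
\begin{equation}\label{dom}
\frac{|K(x,y)|}{u(y)}\le\frac{CK_0(x,y)}{\sqrt y},\qquad
\frac{|K(x,y)|}{u(y)\tilde u(y)}\le\frac{CK_0(x,y)}{y\ln(2+y)},
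\end{equation}
where the logarithm is to be omitted if only \eq{Dp} is assumed. Helly's selection
theorem and dominated convergence now give a \emph{compactness property}. If $D_n\to D$
pointwise, with common constants in \eq{Dp}, and $\eps_n\to\eps<\infty$, then any
corresponding solutions have a subsequence that converges pointwise to a solution for
$D$ and $\eps$.

\section{The case $\rho\ge0$}\label{app:pos}

Here $\phi$ is superharmonic in $\mathbb R^6$, so its spherical means decrease with the
radius. Hence $K$ is non-negative and non-decreasing in $x$, and every positive solution
is non-decreasing. Let $u,\tilde u$ be solutions with parameters $\eps,\tilde\eps$, and
let $h=u+\tilde u$. We claim that
\begin{equation}\label{inv}
v\mapsto v+K[v/(u\tilde u)]\quad\text{is invertible on the functions with }
\sup|v|/h<\infty .
\end{equation}
Uniqueness follows by taking $\eps=\tilde\eps$ and $v=u-\tilde u$.

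The proof uses the idea of the zero-two law for Markov operators~\cite{OS}. Acting on
$v/h$, the operator is $1+P$, where
\[
P(x,y)=\frac{K(x,y)}{h(x)}\Big(\frac1{u(y)}+\frac1{\tilde u(y)}\Big)\ge0,\qquad
\int_0^\infty P(x,y)\,dy=1-\frac{\eps+\tilde\eps}{h(x)} .
\]
Put $e=\max(\eps,\tilde\eps)$ and $\Theta=\sqrt{e^2+E}$. There is a constant
$\nu\in(0,1)$ with $\Theta(\sigma x)\ge\nu\Theta(x)$. By eqs.~(\ref{bounds}) and
(\ref{Klow}),
\[
P(x,y)\ge C^{-1}\,\Theta'(y)/\Theta(x)\qquad\text{whenever }\Theta(y)\le\nu\Theta(x).
\]
If $e\ge\nu^2\Theta(x)/4$, the mass of $P(x,\cdot)$ is at most $1-1/C$. Otherwise,
integrate over the intermediate points $z$ with $\Theta(z)/\Theta(x)\in[\nu/2,\nu]$. This
shows that $P^2(x,y)$, like $P(x,y)$, is at least $C^{-1}\Theta'(y)/\Theta(x)$ when
$\Theta(y)/\Theta(x)\in[\nu^2/4,\nu^2/2]$. The two kernels then have a common part of
mass at least $1/C$.

In both cases $\int|P-P^2|\,dy\le2-1/C$. Therefore $(1+P)(2-P)=2+(P-P^2)$ is invertible
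on bounded functions, which proves the claim.

This applies in particular to $D\equiv1$. For any admissible $D$, the function
$u_\eps(\ell x)/\sqrt\ell$ solves \eq{ueq} with $D(\ell x)$ and $\eps/\sqrt\ell$.
Compactness and the uniqueness of $U_e$ therefore give
\begin{equation}\label{zoom}
u_\eps(\ell x)/\sqrt\ell\to U_e(x)\qquad\text{if }\ell\to0,\quad
\eps/\sqrt\ell\to e<\infty ,
\end{equation}
even if $D$ varies along the sequence with $L$ fixed.

\section{The difference $u_\eps-U_\eps$}\label{app:psi}

First, $u_\eps(x)/U_\eps(x)\to1$ as $x\to0$, uniformly in $\eps$ and in $D$ at fixed $L$.
Along sequences with $\eps/\sqrt x$ bounded this is \eq{zoom}, and along those with
$\eps/\sqrt x\to\infty$ it follows from \eq{bounds}.

Next, $K_0/x$ is non-increasing in $x$, so $U_\eps(y)\le U_\eps(x)\max(1,y/x)$. Inserting
this in the equation for $U_\eps$ gives $U_\eps^2\ge(11/18+1/3)x=17x/18$. As
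$18/17<11/10$, there is $x_0\le1$, depending only on $L$, such that
\begin{equation}\label{small}
\frac y{u_\eps(y)U_\eps(y)}\le\frac{11}{10}\qquad(y\le x_0).
\end{equation}

Let $\eps>0$ and $\psi=(u_\eps-U_\eps)/x$. Subtracting the two versions of \eq{volt}, we
find that $\psi$ is bounded on $(0,x_0]$ and satisfies
\[
\psi=\beta+\gamma+T\psi,\qquad\beta=\frac{c-c_*-\ln\eps^2}{3\eps},\qquad
T\psi(x)=\frac13\int_0^x\Big(1-\frac yx\Big)^3\frac{\psi(y)\,dy}{u_\eps(y)U_\eps(y)} .
\]
This is a Volterra equation with a bounded kernel. Thus $\psi=\beta\psi_1+\psi_2$, with
$\psi_1=\sum_{n\ge0}T^n1$ and $\psi_2=\sum_{n\ge0}T^n\gamma$. By \eq{small},
\[
T[y^{1/4}]\le\frac{11}{10}\cdot\frac{512}{585}\,x^{1/4}<0.97\,x^{1/4}.
\]
Since $|\gamma|\le Cx^{1/4}$, we get $|\psi_2|\le Cx^{1/4}$. Also $|\psi(x_0)|\le C$ by
\eq{bounds}, so $|\beta|\psi_1(x_0)\le C$.

The kernel of $T$ is non-negative and non-decreasing in $x$, so $\psi_1\ge1$ is
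non-decreasing. For $\eps^2\le x\le x_0/4$,
\[
\psi_1(4x)-\psi_1(x)\ge\frac1{24}\int_x^{2x}\frac{\psi_1\,dy}{u_\eps U_\eps}
\ge(4^\delta-1)\,\psi_1(x)
\]
with some $\delta\in(0,1/4]$ that depends only on $L$. Iterating from $x+\eps^2$ up to
$x_0$ gives $\psi_1(x)\le C(x+\eps^2)^\delta\psi_1(x_0)$, a bound that is trivial when
$x+\eps^2\ge x_0$. Hence $|\psi|\le C(x+\eps^2)^\delta$ on $(0,x_0]$, and
$|\beta|\le C\eps^{2\delta}$. These are eqs.~(\ref{match}) and (\ref{cstrong}). On
$[x_0,1]$, \eq{match} follows from \eq{bounds}.

\section{The linearized equation}\label{app:lin}

By \eq{green}, a solution of
\begin{equation}\label{euler}
v+K_0[v/U_0^2]=0,\qquad|v|\le C(x^\delta+x^{1/2}),
\end{equation}
is a combination of the four powers $x^s$ of \eq{roots}. None of them has
$0\le\re s\le1$, so $v=0$.

\paragraph{Proof of (N) in case (i).}
Uniqueness was shown in appendix~\ref{app:pos}. It implies $u_\eps\to u_0$, so
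\eq{match} and the bound (\ref{Jb}) on $J_\eps$ hold at $\eps=0$. Suppose that
$v+K[v/u_0^2]=0$ with $\|v\|<\infty$. Then $v+K_0[v/U_0^2]=J_0[v]$, and
$|J_0[v]|\le CK_0[y^{-1/2}]\le C\sqrt x$. By \eq{inv} for $D\equiv1$, this inhomogeneous
equation has a solution bounded by $C\sqrt x$. It differs from $v$ by a solution of
\eq{euler}, so $|v|\le C\sqrt x$.

By \eq{dom} we can choose $Y$ with $K[y^\delta/u_0^2]\le x^\delta/2$ for $x\ge Y$. Choose
$m$ with $|v|\le mu_0$ on $(0,Y]$, and let $t=\|(|v|-mu_0)_+\|$. Since $K\ge0$ and
$K[1/u_0]=u_0$,
\[
|v|-mu_0\le K\big[(|v|-mu_0)/u_0^2\big]\le t\,x^\delta/2\qquad(x\ge Y).
\]
Thus $t\le t/2$, so $|v|\le mu_0$ everywhere, and \eq{inv} gives $v=0$.

\paragraph{Stability.}
Let $D$ satisfy (N), and let $D_n\to D$ pointwise, all being admissible with the same
$L$. Let $K^{(n)}$ be the kernel of $D_n$, and let $u_n,\tilde u_n$ be solutions for
$D_n$ with $\eps_n,\tilde\eps_n\to0$. Both tend to $u_0$ by compactness. We claim that,
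for large $n$,
\begin{equation}\label{stabn}
\|v\|\le C\,\big\|v+K^{(n)}[v/(u_n\tilde u_n)]\big\|\qquad
\text{whenever }\|v\|<\infty .
\end{equation}
If not, along a subsequence there are $v_n$ with $\|v_n\|=1$ for which the norm on the
right tends to zero. Pick $x_n$ with $|v_n(x_n)|\ge x_n^\delta/2$. By \eq{dom} the
integral term is $o(x^\delta)$ at infinity, uniformly in $n$. So $x_n$ is bounded, and we
may assume that $x_n\to x_*$.

If $x_*>0$, take a weak-$*$ limit of $v_n/x^\delta$. The kernels, multiplied by
$y^\delta$, converge in $L^1(dy)$ by \eq{dom}, also when evaluated at $x_n$. The limit
$v$ therefore solves $v+K[v/u_0^2]=0$ with $\|v\|\le1$ and $v(x_*)\ne0$, contradicting
(N).

If $x_*=0$, apply the same argument to $v_n(x_nx)/x_n^\delta$. We may assume that
$\eps_n/\sqrt{x_n}\to e$ and $\tilde\eps_n/\sqrt{x_n}\to\tilde e$ in $[0,\infty]$. By
\eq{zoom} the limit solves $v+K_0[v/(U_eU_{\tilde e})]=0$, with $\|v\|\le1$ and
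$v(1)\ne0$. If $e$ or $\tilde e$ is infinite, the integral term is absent and $v=0$. If
$0<e+\tilde e<\infty$, then $|v|\le C(U_e+U_{\tilde e})$ and \eq{inv} gives $v=0$. If
$e=\tilde e=0$, \eq{euler} gives $v=0$. Each case is a contradiction, which proves
\eq{stabn}.

By \eq{bounds}, the difference of two solutions with the same $\eps$ has finite norm, and
it makes the right-hand side of \eq{stabn} vanish. Taking $D_n=D$ therefore gives
uniqueness for small $\eps$, as well as \eq{stab}. Continuity in $\eps$ follows from
uniqueness and compactness. Taking $\eps_n=\tilde\eps_n=0$ shows that $D_n$ satisfies (N)
for large $n$. This proves (N) in case (ii), since a sequence of counterexamples with
$q_0\to\infty$ would converge to a propagator of type (i).

\section{The amplitude $\Psi$}\label{app:amp}

Since $\Psi=x^{s_0}+\cO(x^\delta)$, it has no zeros near the origin. To treat large $x$,
subtract \eq{rstar} at two points $x$ and $x'$. In subtracted form, the second identity
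of \eq{green} extends analytically to $-1<\re s<1$, and $2/p(s_0)=a^2$. We find
\begin{equation}\label{Psieq}
\Psi(x)-\Psi(x')=\int_0^\infty[S(x,y)-S(x',y)]\,\Phi(y)\,dy,\qquad
\Phi(y)=\frac{y\Psi(y)}{u_0^2(y)} .
\end{equation}

Suppose that $\Psi$ has arbitrarily large zeros $x'$. We first show that it must then
decay quickly. Let $x,x'\ge Y\ge2$, and let $x_-$ and $x_+$ be the smaller and the larger
of $x,x'$. By eqs.~(\ref{Duv}), (\ref{Sb}) and (\ref{dom}), the region $y<Y$ contributes
at most $C_Yx_-^{-7/4}$ to \eq{Psieq}, while for $y\ge Y$
\[
\frac{y\,|S(x,y)-S(x',y)|}{u_0^2(y)}\le\frac C{y\ln Y}\,
\min\Big\{\Big(\frac y{x_-}\Big)^{7/4},\,1,\,\frac{x_+}y\Big\}.
\]
Let $W(x)=x^{-5/4}\max(1,x/x')^{7/4}$. The minimum above, integrated against
$W(y)\,dy/y$, is at most $6W(x)$. The finite number $N=\sup_{x\ge Y}|\Psi|/W$ therefore
obeys $N\le C_Y+CN/\ln Y$, with constants independent of $x'$. Fixing $Y$ large and
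letting $x'\to\infty$ through the zeros, we obtain $\Psi=\cO(x^{-5/4})$ at infinity.
Equation (\ref{Psieq}) then reduces to $\Psi(x)=\int_0^\infty S(x,y)\Phi(y)\,dy$.

Multiply this by $\overline\Phi(x)$ and integrate over $x>\tau$. All the integrals
converge absolutely. The left-hand side is real, and so is the part of the right-hand
side with $y>\tau$, because $S$ is real and symmetric. Hence
\[
\im\int_\tau^\infty dx\int_0^\tau dy\;\overline\Phi(x)\,S(x,y)\,\Phi(y)=0 .
\]
For $\tau\le1$ the integrand is bounded by $Cx^{-3/2}y^{-1/2}$. Rescale both variables by
$\tau$ and let $\tau\to0$. Dominated convergence gives
\[
0=\im\int_1^\infty dx\int_0^1dy\;x^{\bar s_0}y^{s_0}\Big(\frac1x-\frac y{3x^2}\Big)
=\frac\omega{(9/4+\omega^2)^2}-\frac\omega{(1/4+\omega^2)^2},
\]
which is false. The zeros of $\Psi$ thus lie in a compact subset of $(0,\infty)$.

In the massive model, $\phi(z)=1/z-1/(1+z)$. Near any $x_1>0$, the region $y>32x_1$ of
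the loop contributes an analytic function of $x$, and so does the term $1/(1+z)$ in the
remaining region. What is left has the kernel $K_0$. By \eq{green}, the functions
$(x^2u_0)''''+2/(xu_0)$ and $(x^2\Psi)''''-2\Psi/(xu_0^2)$ are real-analytic. Hence $u_0$
and $\Psi$ solve analytic differential equations and are themselves real-analytic, so
$\Psi$ has at most finitely many zeros.

\end{document}
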